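\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Lipschitz equivalence and state splitting]
{Lipschitz equivalence of hyperbolic boundaries and state splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Lau proved that a simple augmented tree with primitive incidence matrix has the same hyperbolic boundary, up to Lipschitz equivalence, as its underlying tree. They deduced that the associated self-similar sets are equivalent to dust-like ones. We give a short proof by the state splitting of symbolic dynamics. It consists of one use of the pigeonhole principle, repeated until the tree is regular. One further elementary step gives the extension to arbitrary incidence matrices, due to Deng, Lau and Luo.
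\end{abstract}

\maketitle

\section{\bf Introduction}

We write $E\simeq F$, and call the metric spaces $E$ and $F$ {\it Lipschitz equivalent}, when some bijection between them is Lipschitz in both directions. For Cantor sets this relation was studied by Cooper and Pignataro \cite{CP} and by Falconer and Marsh \cite{FM}. David and Semmes \cite{DS} asked whether a particular self-similar set with touching pieces is equivalent to one with disjoint pieces. The positive answer of Rao, Ruan and Xi \cite{RRX} has since been extended in several directions (\cite{DH}, \cite{XX1}, \cite{XX2}).

Luo and Lau \cite{LL} treated such questions through the {\it augmented trees} of Kaimanovich \cite{Ka} and Lau and Wang \cite{LW}. Consider an iterated function system (IFS) of $m\geq2$ similitudes with a common ratio $r$ and attractor $K$. The finite words over $\Sigma=\{1,\dots,m\}$ form a tree $(X,\E_v)$, and the augmented tree $(X,\E)$ has in addition a horizontal edge between any two words of equal length whose cells meet. It is {\it simple} when its horizontal components fall into finitely many classes, so that an {\it incidence matrix} $A$ records how many components of each class are born from a given one. Precise definitions are in Sections 2 and 3.

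\begin{theorem}\label{main}
Every simple augmented tree $(X,\E)$ is hyperbolic and satisfies $\partial(X,\E)\simeq\partial(X,\E_v)$.
\end{theorem}

A self-similar set is {\it dust-like} when its first-level pieces are pairwise disjoint.

\begin{theorem}\label{sets}
Suppose that the IFS has a simple augmented tree and satisfies the separation condition {\rm(H)} of Section 2.

{\rm(i)} $K$ is Lipschitz equivalent to a dust-like self-similar set generated by $m$ similitudes of ratio $r$.

{\rm(ii)} Any two such attractors with the same $m$ and $r$ are Lipschitz equivalent.
\end{theorem}

For primitive $A$ these are the main theorems of \cite{LL}. Primitivity was removed by Deng, Lau and Luo \cite{DLL}, and Xi and Xiong \cite{XX3} proved a parallel theorem for graph-directed sets; see \cite{LW2}, \cite{Lu} for later developments. Thus the statements are known, and our subject is their proof.

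The proofs in \cite{LL}, \cite{DLL} and \cite{XX3} all solve a packing problem. One passes to a high power $A^k$, shows that the $k$-th generation below a component can be packed exactly into groups of a prescribed size, and builds the equivalence recursively from these packings. In \cite{LL} this is the theory of rearrangeable matrices, which draws on \cite{DH} and \cite{XX1}. When $A$ is not primitive, one also decomposes a power of $A$ into primitive blocks, uses a packing lemma involving the greatest common divisor of the sizes, and argues by induction over the blocks.

We need no packing and no power of $A$. If a component has more than $m$ children, then by the pigeonhole principle some of them, but not all, have total size divisible by $m$. We cut the component in two accordingly, and do the same throughout its class. Distances change by at most $2$. After finitely many steps nothing is left to cut, and if $A$ is primitive the result is the $m$-ary tree.

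This operation is not new. It is the state splitting of Williams \cite{Wi}, steered by an integer eigenvector as in Marcus \cite{Ma} and Adler, Coppersmith and Hassner \cite{ACH}; see \cite[Chapter 5]{LM}. The pigeonhole step and the use of a state of largest weight both come from that work. Our contribution is to observe that splitting is a rough isometry which can replace the packing arguments, and that for general $A$ it stops only where whole subtrees are already regular. We are not aware of an earlier use of it for this problem. The quotient tree of Section 3 is taken from \cite{DLL}, and two other borrowed devices are credited where they occur.

Section 2 fixes notation and proves two routine lemmas. Section 3 reduces both theorems to a statement on weighted trees, which Section 4 proves. Two examples are worked out in Section 5, and Section 6 contains some remarks. Apart from the standard description of a hyperbolic boundary and the Schr\"oder--Bernstein theorem, no outside result is used.

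\section{\bf Preliminaries}

Our graphs are connected and locally finite, with a root $o$ and path metric $d$. Put $|x|=d(o,x)$ and
\[
|x\wedge y|=\tfrac12\big(|x|+|y|-d(x,y)\big).
\]
A graph $G$ is {\it hyperbolic} if $|x\wedge y|\geq\min\{|x\wedge z|,|z\wedge y|\}-\delta$ for some $\delta$ and all $x,y,z$. For small $a>0$, its boundary $\partial G$ consists of the points added on completing $G$ with respect to $\rho_a(x,y)=e^{-a|x\wedge y|}$, $x\ne y$. Explicitly (see \cite{Wo}), boundary points are represented by sequences $(x_n)$ with $|x_n\wedge x_k|\to\infty$ as $n,k\to\infty$. Two sequences $(x_n),(y_n)$ represent the same point exactly when $|x_n\wedge y_n|\to\infty$. The distance between the points they represent is $\exp(-a\liminf|x_n\wedge y_n|)$, up to a uniformly bounded factor.

For a tree every $a>0$ is allowed. The boundary is then the set of rays from $o$, and two rays whose last common vertex has level $n$ are at distance $e^{-an}$. Two boundaries are always compared with the same $a$.

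\begin{Def}
A {\it rough isometry} is a surjection $f:G\to G'$ for which $|d(f(x),f(y))-d(x,y)|$ is bounded. Following \cite{LL}, a bijective one is called a {\it near-isometry}.
\end{Def}

A composition of rough isometries is a rough isometry.

\begin{Lem}\label{boundary}
Let $f:G\to G'$ be a rough isometry and let $G'$ be hyperbolic. Then $G$ is hyperbolic and $\partial G\simeq\partial G'$.
\end{Lem}

\begin{proof}
The map $f$ changes $d(x,y)$ and $|x|$, and hence $|x\wedge y|$, by a bounded amount. So $G$ is hyperbolic, and each of the two conditions on sequences above holds in $G$ if and only if it holds for the images. Every sequence in $G'$ lifts to $G$. Thus $f$ induces a bijection of the boundaries, which changes $\rho_a$ by a bounded factor.
\end{proof}

In a tree, $x^-$ denotes the parent of $x\neq o$. A vertex counts among its own ancestors and descendants.

\begin{Def}[\cite{Ka}]\label{aug}
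An {\it augmented tree} is a tree with some additional {\it horizontal} edges. The ends $x,y$ of a horizontal edge must lie on one level, and $x^-,y^-$ must be equal or joined by a horizontal edge.
\end{Def}

In particular, every tree is an augmented tree.

\begin{Lem}\label{collapse}
Let $f$ map an augmented tree $G$ onto a tree $Y$, preserving levels and parents and identifying the ends of each horizontal edge. If the fibres of $f$ have diameter at most $c$, then
\[
d(f(x),f(y))\leq d(x,y)\leq d(f(x),f(y))+c\qquad\text{for all }x,y\in G.
\]
\end{Lem}

\begin{proof}
Each edge is mapped to an edge or a vertex, which gives the first inequality. Let $n$ be the level of the last common ancestor of $f(x)$ and $f(y)$. The ancestors of $x$ and $y$ on level $n$ lie in one fibre, so $d(x,y)\leq |x|+|y|-2n+c=d(f(x),f(y))+c$.
\end{proof}

From now on $X=\bigcup_{n\geq0}\Sigma^n$. We write $\Sigma^*$ for the $m$-ary tree $(X,\E_v)$, and $(X,\E)$ for any augmented tree over it.

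Let $S_1,\dots,S_m$ be similitudes of $\mathbb R^d$ with ratio $r\in(0,1)$ and attractor $K$. Fix a nonempty compact set $J$ with $S_i(J)\subset J$ for all $i$. Then $K\subset J$, and $J=K$ is allowed. For a word $u=i_1\cdots i_n$ put $J_u=S_{i_1}\circ\cdots\circ S_{i_n}(J)$, and define $K_u$ likewise. The augmented tree of the IFS joins distinct $u,v\in\Sigma^n$ when $J_u\cap J_v\neq\emptyset$. {\it Condition} (H) asks for a constant $c>0$ such that, for all $n$ and all $u,v\in\Sigma^n$,
\[
K_u\cap K_v=\emptyset\quad\Longrightarrow\quad\dist(K_u,K_v)\geq cr^n.
\]

\section{\bf Balanced trees and the main theorems}

A {\it component} of $(X,\E)$ is a maximal set of vertices connected by horizontal edges. By Definition \ref{aug}, the parents of the vertices of a component other than $\{o\}$ lie in a single component, which we call its parent. The components thus form a tree $Q$ with root $\{o\}$, the {\it quotient tree}. The children of $T\in Q$ partition the set $T\Sigma=\{ui:u\in T,\ i\in\Sigma\}$.

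\begin{Def}\label{simple}
$(X,\E)$ is {\it simple} if its components can be divided into finitely many classes $\mathscr T_i$ so that all members of $\mathscr T_i$ have the same number $b_i$ of vertices and, for each $j$, the same number $a_{ij}$ of children in $\mathscr T_j$. The {\it incidence matrix} is $A=[a_{ij}]$.
\end{Def}

In \cite{LL} the classes are given by isomorphism of the graphs $T\cup T\Sigma$, and the definition of $A$ presupposes that $a_{ij}$ does not depend on the representative. The amended definition in \cite{DLL} ensures this by comparing all descendants. Definition \ref{simple} retains only what is needed for $A$ to exist, so it covers both. As in \cite{LL}, the class of the root is counted in $A$.

\begin{Def}\label{balanced}
A {\it balanced tree} is a tree whose vertices are divided into finitely many nonempty {\it types}, with the following properties.

(i) A vertex $y$ of type $i$ has a positive integer {\it weight} $b(y)=b_i$, and has $a_{ij}$ children of type $j$. These numbers depend only on the types.

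(ii) The root has weight $1$, and the children of every vertex $y$ have total weight $m\,b(y)$.
\end{Def}

\begin{Prop}\label{quotient}
If $(X,\E)$ is simple, then $Q$ is balanced and the projection $q:(X,\E)\to Q$ is a rough isometry.
\end{Prop}

\begin{proof}
Take the classes as types and $\#T$ as the weight of $T$. Then $Q$ is balanced because $\#(T\Sigma)=m\,\#T$. The fibres of $q$ are connected and have at most $\max_i b_i$ vertices, so Lemma \ref{collapse} applies.
\end{proof}

Everything now rests on the following statement, which is proved in Section 4.

\begin{theorem}\label{key}
For every balanced tree $Y$ there is a rough isometry $\Sigma^*\to Y$.
\end{theorem}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Proposition \ref{quotient} and Theorem \ref{key}, there are rough isometries $(X,\E)\to Q\leftarrow\Sigma^*$. Apply Lemma \ref{boundary} to each.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sets}]
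Put $M=\max_i b_i$ and $K_T=\bigcup_{u\in T}K_u$. For components $T\neq T'$ of level $n$,
\begin{equation}\label{cells}
\diam K_T\leq Mr^n\diam J,\qquad \dist(K_T,K_{T'})\geq cr^n.
\end{equation}
Indeed, any two points of $K_T$ are linked by a chain of at most $M$ intersecting cells $J_u$. If $u\in T$ and $v\in T'$, then $K_u\cap K_v\subset J_u\cap J_v=\emptyset$, so (H) applies.

Each $K_T$ is the union of the sets $K_Z$ over the children $Z$ of $T$. Hence sending a ray $(T_n)$ of $Q$ to the single point of $\bigcap_nK_{T_n}$ maps $\partial Q$ onto $K$. If the last common vertex of two rays has level $n$, then by \eqref{cells} the distance between their images lies between $cr^{n+1}$ and $Mr^n\diam J$. With $a=-\log r$, Theorem \ref{key} and Lemma \ref{boundary} therefore give
\[
K\simeq(\partial Q,\rho_a)\simeq(\partial\Sigma^*,\rho_a).
\]
The last space depends only on $m$ and $r$, which proves (ii).

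An IFS with dust-like attractor satisfies (H), and for $J=K$ it has no horizontal edges. So (i) follows from (ii) once we exhibit one with the given $m$ and $r$. Choose $k$ with $mr^k<1$, and take on $\mathbb R^k$ the maps
\[
(x_1,\dots,x_k)\mapsto(rx_k+i,\ rx_1,\dots,rx_{k-1}),\qquad i\in\Sigma.
\]
The point with address $i_0i_1\cdots$ has first coordinate $\sum_{n\geq0}i_{nk}r^{nk}$. This determines $i_0$, since $(m-1)r^k/(1-r^k)<1$. Hence the attractor is dust-like.
\end{proof}

For rearrangeable $A$, \cite[Theorem 3.7]{LL} also provides a near-isometry. We have not needed one, but it can be recovered for every $A$ by the Schr\"oder--Bernstein argument used by Whyte \cite{Wh}.

\begin{Cor}\label{near}
If $(X,\E)$ is simple, there is a near-isometry $(X,\E)\to\Sigma^*$.
\end{Cor}

\begin{proof}
Let $f:\Sigma^*\to Q$ be a rough isometry. Its fibres have bounded diameter, so for some $k$ all fibres of $f$ and of $q$ have at most $m^k$ points. For each $T\in Q$, choose a word $u_T\in f^{-1}(T)$ and inject $q^{-1}(T)$ into $u_T\Sigma^k$. The sets $u_T\Sigma^k$ are disjoint, so this defines an injection $\alpha:X\to X$ with $d(f(\alpha(x)),q(x))$ bounded. Exchanging $f$ and $q$ gives an injection $\beta$ with $d(q(\beta(x)),f(x))$ bounded.

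The Schr\"oder--Bernstein construction yields a bijection $\sigma$ which agrees at each point with $\alpha$ or with $\beta^{-1}$. Then $d(f(\sigma(x)),q(x))$ is bounded. Since $f$ and $q$ are rough isometries, so is $\sigma$.
\end{proof}

\section{\bf State splitting and proof of Theorem \ref{key}}

Define the {\it excess} of a balanced tree to be $e(Y)=\sum_i(b_i-1)$, summed over its types. If $e(Y)=0$, all weights are $1$ and every vertex has $m$ children, so $Y$ is a copy of $\Sigma^*$.

\begin{Lem}\label{split}
If some vertex of a balanced tree $Y$ has more than $m$ children, there are a balanced tree $Y'$ with $e(Y')=e(Y)-1$ and a rough isometry $f:Y'\to Y$.
\end{Lem}

\begin{proof}
Let the vertex have type $i$ and children $z_1,\dots,z_\ell$, where $\ell>m$. Two of the $m+1$ sums $b(z_1)+\dots+b(z_s)$, $0\leq s\leq m$, are congruent modulo $m$. Their difference is the weight of a nonempty set of children which omits $z_\ell$. So the children fall into two nonempty groups, of weights $mp$ and $m(b_i-p)$ for some integer $0<p<b_i$. In particular, the root is not of type $i$. Group the children of every vertex of type $i$ in the same way, that is, with the same number of each type in each group.

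Now replace, simultaneously, every vertex $y$ of type $i$ by two siblings $y',y''$, of new types $i',i''$ and weights $p$, $b_i-p$. Give the first group of children to $y'$ and the second to $y''$. Formally, let $Y'$ be the new vertex set, and let $f:Y'\to Y$ send $y',y''$ to $y$ and fix the other vertices. The children of $y'$ and of $y''$ are the preimages under $f$ of the two groups. The children of an unsplit vertex are the preimages of its former children.

Every vertex of $Y'$ other than the root has exactly one parent, on the preceding level, so $Y'$ is a tree. The type of a vertex determines the types of its children, and each fibre $f^{-1}(z)$ has total weight $b(z)$. Hence $Y'$ is balanced. In the excess, $b_i-1$ has been replaced by $(p-1)+(b_i-p-1)=b_i-2$. Finally, $f$ preserves levels and parents, and each fibre is a vertex or a pair of siblings. So Lemma \ref{collapse} applies with $c=2$.
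\end{proof}

\begin{Lem}\label{stop}
Suppose that no vertex of a balanced tree has more than $m$ children, and let $M$ be the largest weight. Then the descendants of any vertex of weight $M$ all have weight $M$, and they form a copy of $\Sigma^*$.
\end{Lem}

\begin{proof}
The children of such a vertex number at most $m$, weigh at most $M$ each, and weigh $mM$ in total. So there are exactly $m$, each of weight $M$. Repeat with each child.
\end{proof}

These two lemmas already give the theorems of Luo and Lau.

\begin{proof}[\bf Proof of Theorem \ref{key} for primitive $A$]
If $A=[a_{ij}]$ is primitive, or merely irreducible, every vertex has a descendant of the type of the root. Hence
\begin{equation}\label{one}
\text{every vertex has a descendant of weight }1.
\end{equation}
Splitting preserves \eqref{one}. Indeed, the children of any $w\in Y'$ include a whole fibre $f^{-1}(z)$. A descendant of $z$ of weight $1$ is not split, and in $Y'$ it descends from that fibre, hence from $w$.

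Apply Lemma \ref{split} as long as possible; this takes at most $e(Y)$ steps. In the last tree, Lemma \ref{stop} and \eqref{one} force $M=1$. That tree is therefore $\Sigma^*$, and we compose the rough isometries.
\end{proof}

For general $A$, splitting may stop with $M>1$. We then trade each regular subtree of weight $M$ for $M$ regular subtrees of weight $1$. The means to do so is a known shift along a ray, which appears in \cite[Proposition 2.8]{DLL}; the corresponding fact for Cantor sets goes back to \cite{CP}. Let $Z_k$ be the tree in which the root has $k\geq1$ children and every other vertex has $m$.

\begin{Lem}\label{slide}
There is a near-isometry $Z_k\to Z_1$ which sends root to root.
\end{Lem}

\begin{proof}
The tree $Z_k$ is a ray $v_0,v_1,\dots$ with copies of $\Sigma^*$ attached by single edges: $k-1$ of them at the root $v_0$, and $m-1$ at each later vertex. Number these branches $1,2,\dots$ in order along the ray. The $j$-th is attached at $v_n$, where
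\[
n=\max\Big\{0,\ \Big\lceil\frac{j-k+1}{m-1}\Big\rceil\Big\}.
\]
So $Z_1$ is obtained from $Z_k$ by sliding each branch at most $k-1$ steps along the ray. This changes distances by at most $2(k-1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{key} in general]
We use induction on $e(Y)$. When $e(Y)>0$, it suffices to find a balanced tree $Y'$ of smaller excess and a rough isometry $Y'\to Y$. By Lemma \ref{split}, we may assume that no vertex has more than $m$ children.

Let $M>1$ be the largest weight. By Lemma \ref{stop}, the vertices of weight less than $M$ form a subtree $R$ containing $o$, and $Y$ consists of $R$ with copies of $Z_1$ glued to it at their roots. Replace each copy by $Z_M$, and give all the new vertices one new type, of weight $1$. In this way each child of weight $M$ of a vertex of $R$ is replaced by $M$ children of weight $1$, so the resulting tree $Y'$ is balanced. The types of weight $M$ have disappeared, so $e(Y')<e(Y)$.

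Map $Y'$ onto $Y$ by the identity on $R$ and by the map of Lemma \ref{slide} on each copy of $Z_M$. Each copy meets the rest of the tree only at its root, so a geodesic has edges in at most two copies. Hence this map is a rough isometry.
\end{proof}

\section{\bf Examples}

In both examples $m=3$ and $J=[0,1]$, and the matrices are those computed in \cite{LL}.

\begin{Exa}
The set $K=\frac15(K+\{0,3,4\})$ of David and Semmes has
\[
A=\begin{bmatrix}1&1&0\\1&1&1\\1&1&2\end{bmatrix},\qquad (b_1,b_2,b_3)=(1,2,3).
\]
Listing after each weight the weights of the children, we can write this as
\[
1\to(1,2),\qquad 2\to(1,2,3),\qquad 3\to(1,2,3,3).
\]
Split the vertices of weight $3$, using the groups $(1,2)$ and $(3,3)$. The pieces have weights $1$ and $2$, and the new tree obeys
\[
1\to(1,2),\qquad 2\to(1,2,1,2).
\]
Now split all vertices of weight $2$, using two groups $(1,2)$. What remains is $1\to(1,1,1)$, the ternary tree. This recovers the answer of \cite{RRX} to the question of David and Semmes.
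\end{Exa}

\begin{Exa}
The set $K=\frac15K\cup\frac15(4-K)\cup\frac15(K+4)$ was left open in \cite{LL}, and is covered by \cite{XX3} and \cite{DLL}. Here
\[
A=\begin{bmatrix}1&1\\0&3\end{bmatrix},\qquad 1\to(1,2),\qquad 2\to(2,2,2).
\]
No vertex has more than three children. Lemma \ref{slide} replaces each maximal ternary subtree of weight $2$ by two of weight $1$, and this gives $1\to(1,1,1)$ at once.
\end{Exa}

\section{\bf Remarks and a question}

For irreducible $A$ the proof gives an explicit constant. Exactly $e=\sum_i(b_i-1)$ splittings are made. The resulting map $f:\Sigma^*\to Q$ preserves levels and shortens distances by at most $2e$, while $q$ shortens them by at most $\max_i b_i-1\leq e$. Since splitting preserves total weight, $f^{-1}(T)$ has exactly $\#T$ points. Any choice of bijections $T\to f^{-1}(T)$ is therefore a level-preserving near-isometry $(X,\E)\to\Sigma^*$ with error at most $2e$. In this case the argument of Corollary \ref{near} is unnecessary.

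The dust-like set in Theorem \ref{sets}(i) can be taken in the original space $\mathbb R^d$, because the hypotheses force $mr^d<1$. To see this, take for each component $T$ of level $n$ a point of $K_T$ with largest first coordinate, and increase that coordinate by $cr^n/3$. By \eqref{cells}, the resulting point $y_T$ is at distance exactly $cr^n/3$ from $K$, and two such points of level $n$ are at least $cr^n$ apart. Hence the open balls with centres $y_T$ and radii $c(1-r)r^n/6$, over all levels, are disjoint. They lie in a bounded set, and at least $m^n/\max_i b_i$ of them have level $n$. Comparing volumes gives $\sum_n(mr^d)^n<\infty$.

The finiteness of the set of types is what makes our induction end, and bounded weights alone do not give a finite excess. This suggests the following question.

\medskip
\noindent{\bf Q.} Which trees with bounded positive integer weights satisfying Definition \ref{balanced}(ii) are images of $\Sigma^*$ under a rough isometry?

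\end{document}
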